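\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title[Rational relative aspherical conjecture]{A rational form of the relative aspherical conjecture in all dimensions and codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relative aspherical conjecture predicts that positive scalar curvature (PSC) passes from a closed manifold $Y$ to a submanifold $X$ with trivial normal bundle whenever $\pi_i(Y,X)=0$ for all $i\ge2$. We prove a rational form of it in every dimension and codimension, under a finiteness condition which holds, for example, when $\pi_1(X)$ is finite or normal in $\pi_1(Y)$. If $Y$ admits a PSC metric, then $X$ is rationally inessential, and its higher $\hat A$-genera vanish when its universal covering is spin. The integral statement is false, and we determine exactly which simply connected manifolds of dimension at least five obstruct PSC in every codimension. The proof constructs a transfer in group homology without assuming that any homotopy group of $Y$ vanishes.
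\end{abstract}

\section{Introduction}

When does a submanifold without positive scalar curvature (PSC) prevent the ambient manifold from having it? For hypersurfaces, the relevant condition has been incompressibility since the work of Schoen--Yau \cite{SY79} and Gromov--Lawson \cite{GL83}. In codimension two one also needs surjectivity on $\pi_2$; see Hanke--Pape--Schick \cite{HPS15} and Cecchini--R\"ade--Zeidler \cite{CRZ23}. In higher codimension, Zeidler \cite{Zei17}, Engel \cite{Eng18} and Nitsche--Schick--Zeidler \cite{NSZ21} obtained obstructions when the low-dimensional homotopy groups of the ambient manifold vanish. He \cite{He24} proposed to replace this vanishing by a relative condition.

Throughout, $Y^{n+k}$ is a closed connected smooth manifold, $k\ge1$, and $X^n\subset Y$ is a closed connected submanifold with trivial normal bundle.

\begin{definition}[\cite{He24}]
$Y$ is aspherical relative to $X$ if $\pi_i(Y,X)=0$ for all $i\ge2$. Equivalently, $\pi_1(X)\to\pi_1(Y)$ is injective and $\pi_i(X)\to\pi_i(Y)$ is bijective for $i\ge2$.
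\end{definition}

\begin{conj}[Full relative aspherical conjecture, \cite{He24}]\label{conj}
Suppose that $Y$ is aspherical relative to $X$ and $n\ne4$. If $Y$ admits a PSC metric, then so does $X$.
\end{conj}

The main result of \cite{He24} on this conjecture concerns enlargeable $X$ with $n+k\le7$, in codimension $3$, and in codimension $4$ when the Hurewicz map $\pi_2(X)\to H_2(X)$ vanishes.

If $X$ is a point, Conjecture \ref{conj} is the aspherical conjecture. This was proved in dimensions $4$ and $5$ in \cite{CL24,Gro20}, and recently in all dimensions. Call a closed oriented manifold $M^m$ \emph{rationally essential} if its classifying map $u$ satisfies $u_*[M]\ne0$ in $H_m(\pi_1(M);\Q)$.

\begin{theorem}[{OpenAI, \cite[Theorem 1.1]{OAI26}}]\label{thm:OAI}
A closed connected oriented manifold with a PSC metric is not rationally essential.
\end{theorem}

\begin{theorem}[{Ma--Wang--Xie--Yu--Zhu, \cite[Theorem 1.1]{MWXYZ26}}]\label{thm:MWXYZ}
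Let $M^m$ be a closed connected oriented manifold with spin universal covering and a PSC metric. Then all higher $\hat A$-genera of $M$ vanish, that is,
\[
u_*\bigl(\hat A_j(TM)\smallfrown[M]\bigr)=0\in H_{m-4j}(\pi_1(M);\Q)\qquad\text{for all }j\ge0 .
\]
\end{theorem}

In this paper we extend both theorems to the relative setting. We do so under the following condition. Recall that a subgroup $\Lambda\subset\Gamma$ is \emph{commensurated} if $\Lambda\cap\gamma\Lambda\gamma^{-1}$ has finite index in $\Lambda$ for every $\gamma\in\Gamma$.

\begin{definition}\label{def:finite}
Let $Y$ be aspherical relative to $X$. The pair $(Y,X)$ is of finite type if one of the following holds.

(a) $\pi_1(X)$ is commensurated in $\pi_1(Y)$.

(b) $\pi_1(X)$ contains a normal subgroup $\Lambda_0$ of $\pi_1(Y)$ such that the corresponding covering $X_0$ of $X$ satisfies $\dim H_q(X_0;\Q)<\infty$ for all $q<k$.
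\end{definition}

Here are the main examples.

(1) $\pi_1(X)$ is normal in $\pi_1(Y)$. This includes the fiber of any bundle over a closed aspherical manifold. It is also the situation in which the preimage of $X$ in the covering with group $\pi_1(X)$ is a union of copies of $X$, a description used in \cite[Section 4.1]{He24}.

(2) The groups $\pi_q(X)$ have finite rank for $2\le q<k$. Take $\Lambda_0=1$ and apply Serre's theorem. No assumption on the position of $\pi_1(X)$ in $\pi_1(Y)$ is needed.

(3) In particular, the condition is automatic if $k\le2$, if $\pi_1(X)$ is finite, or if $X$ is aspherical.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $Y^{n+k}$ be aspherical relative to an oriented submanifold $X^n$, with $n$ and $k$ arbitrary, and let $(Y,X)$ be of finite type. Assume that $Y$ admits a PSC metric. Then:

(1) $X$ is not rationally essential.

(2) If the universal covering of $X$ is spin, all higher $\hat A$-genera of $X$ vanish.

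(3) Let $n\ge5$. If $X$ is spin, some positive multiple of its class in $\Omega_n^{\rm Spin}(B\pi_1(X))$ is represented by a connected PSC manifold with fundamental group $\pi_1(X)$. If the universal covering of $X$ is not spin, the same holds in $\Omega_n^{SO}(B\pi_1(X))$.
\end{theorem}

Part (3) is Conjecture \ref{conj} with $X$ replaced by a multiple. For regular coverings there is a version in which no submanifold is given, and the only hypothesis on the covering concerns its Betti numbers.

\begin{theorem}\label{thm2}
Let $Y^N$ be a closed connected oriented PSC manifold and let $\hat Y\to Y$ be a connected regular covering, with classifying map $v:\hat Y\to B\pi_1(\hat Y)$. Let $n$ be the largest degree in which $H_n(\hat Y;\Q)\ne0$, and assume that $\dim H_q(\hat Y;\Q)<\infty$ for $q\le N-n$. Then $v_*z=0$ for every $z\in H_n(\hat Y;\Q)$. If the universal covering of $Y$ is spin, then also $v_*(\hat A_j(T\hat Y)\smallfrown z)=0$ for every $j$.
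\end{theorem}

For many $X$, Theorem \ref{thm1} gives the conjecture as it stands.

\begin{corollary}\label{cor1}
Conjecture \ref{conj} holds for pairs of finite type, in every codimension, if $X$ is oriented and satisfies one of the following.

(1) $X$ is enlargeable.

(2) $n\le3$.

(3) $n\ge5$, the universal covering of $X$ is not spin, and $H_n(\pi_1(X);\Z)$ is torsion-free.
\end{corollary}

For simply connected $X$ the finiteness condition is automatic, and we obtain a complete answer. It also shows that the multiple in Theorem \ref{thm1}(3) cannot be omitted.

\begin{corollary}\label{cor2}
Let $X^n$ be closed and simply connected, $n\ge5$. The following are equivalent.

(i) No closed manifold which is aspherical relative to $X$ admits a PSC metric.

(ii) $X$ is spin and $\hat A(X)\ne0$.

Consequently, for simply connected $X$ of dimension $n\ge5$, Conjecture \ref{conj} holds in every codimension if $n\not\equiv1,2\pmod 8$, and fails in large codimension if $n\equiv1,2\pmod8$.
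\end{corollary}

The next application concerns fiber bundles. It needs no assumption on the fundamental group of the base; compare \cite{Zei17,He24}.

\begin{corollary}\label{cor3}
Let $Y$ be a fiber bundle over a closed aspherical manifold, with closed connected oriented fiber $X$. If $X$ is rationally essential, or if $X$ has spin universal covering and a nonzero higher $\hat A$-genus, then $Y$ admits no PSC metric.
\end{corollary}

Finally, there is a rigidity statement.

\begin{corollary}\label{cor4}
Let $Y$ be aspherical relative to a rationally essential submanifold $X$, with $(Y,X)$ of finite type. Then every metric of nonnegative scalar curvature on $Y$ is flat. In particular, no such metric exists unless $X$ is aspherical.
\end{corollary}

Our results fall short of the rational conjecture for arbitrary pairs. We do not know whether the finite type hypothesis can be removed when $k\ge3$. We also make no claim about the strong conjecture of \cite{He24}, which assumes $\pi_i(Y,X)=0$ only for $2\le i\le k$.

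Let us explain the proof. All the analysis is contained in Theorems \ref{thm:OAI} and \ref{thm:MWXYZ}; what we add is topological. Write $\Gamma=\pi_1(Y)$ and $\Lambda=\pi_1(X)$. The submanifold $X$ has a dual class $\alpha\in H^k(Y;\Q[\Gamma/\Lambda])$. If $\alpha$ comes from $B\Gamma$, then cap product with it carries the obstructions of $Y$ to those of $X$. This use of the dual class is taken from \cite{Eng18,NSZ21}, where $\alpha$ extends to $B\Gamma$ because the relevant homotopy groups vanish.

In our setting these groups need not vanish. Instead, relative asphericity and Poincar\'e duality show that $Y$ has no cohomology below degree $k$ with coefficients in \emph{any} module induced from $\Lambda$. The finite type condition ensures that the obstructions to extending $\alpha$ again have induced coefficients. An induction on the degree, carried out for all such modules at once, then kills them. This step is in the spirit of the duality theorems of Milnor \cite{Mil68} for infinite cyclic coverings and of Gottlieb \cite{Got79} for fibrations.

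Section 2 collects the facts we need. Section 3 proves the extension theorem for dual classes. Theorem \ref{thm1} is proved in Section 4, Theorem \ref{thm2} in Section 5, and the corollaries in Section 6.

\section{Preliminary}

\subsection{Existence of PSC metrics}
We use the following existence results.

\begin{theorem}\label{thm:exist}
Let $M^n$ be closed and connected, with $n\ge5$.

(1) {\rm(\cite{GL80,Sto92})} If $M$ is simply connected, then it admits a PSC metric unless it is spin with $\alpha(M)\ne0$ in $KO_n$, in which case it admits none.

(2) {\rm(Stolz--Jung; see \cite{RS01,Fuh13})} If $M$ is oriented, its universal covering is not spin, and $u_*[M]=0$ in $H_n(\pi_1(M);\Z)$, then $M$ admits a PSC metric.

(3) {\rm(\cite[Theorem 1.2]{MWXYZ26})} If $M$ is spin and all its higher $\hat A$-genera vanish, then some positive multiple of its class in $\Omega_n^{\rm Spin}(B\pi_1(M))$ has a connected PSC representative whose reference map is an isomorphism on $\pi_1$.
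\end{theorem}

In (1), the invariant $\alpha(M)$ is a nonzero multiple of $\hat A(M)$ if $4\mid n$, lies in $\Z/2$ if $n\equiv1,2\pmod8$, and is zero otherwise.

\subsection{Induced modules and duality}
From now on, modules and (co)homology are over $\Q$ unless other coefficients are written. Let $Y^N$ be closed, connected and oriented, with fundamental group $\Gamma$, universal covering $\tilde Y$ and classifying map $u:Y\to B\Gamma$. For a subgroup $H\subset\Gamma$ put $Y_H=\tilde Y/H$. If $C_*$ denotes the singular chain complex of $\tilde Y$ and $L$ is an $H$-module, then
\[
H^*(Y_H;L)=H^*(\Hom_H(C_*,L)).
\]

Fix a subgroup $\Lambda\subset\Gamma$. For a $\Lambda$-module $M$, write $\Ind M=\Q\Gamma\otimes_{\Q\Lambda}M$. In particular $\Ind\Q=\Q[\Gamma/\Lambda]$. Shapiro's lemma gives isomorphisms
\begin{equation}\label{eq:shapiro}
H_*(Y;\Ind M)\cong H_*(Y_\Lambda;M),\qquad H_*(\Gamma;\Ind M)\cong H_*(\Lambda;M).
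\end{equation}
They identify $u_*$ with the map induced by the classifying map $v:Y_\Lambda\to B\Lambda$. Combined with Poincar\'e duality on $Y$, the first one gives
\begin{equation}\label{eq:dual}
H^p(Y;\Ind M)\cong H_{N-p}(Y_\Lambda;M).
\end{equation}
For a $\Gamma$-module $V$ we also have the isomorphism of $\Gamma$-modules
\begin{equation}\label{eq:proj}
V\otimes\Ind M\cong\Ind(V\otimes M),\qquad w\otimes(\gamma\otimes m)\mapsto\gamma\otimes(\gamma^{-1}w\otimes m).
\end{equation}

\subsection{The transfer associated with a dual class}
By \eqref{eq:dual}, every $z\in H_{N-k}(Y_\Lambda)$ has a \emph{dual class} $\alpha_z\in H^k(Y;\Ind\Q)$, characterized by $\alpha_z\smallfrown[Y]=z$. Let $\rho:Y_\Lambda\to Y$ be the covering map.

\begin{lemma}\label{lem:transfer}
Suppose that $\alpha_z=u^*a$ for some $a\in H^k(\Gamma;\Ind\Q)$. Then cap product with $a$ defines a map $\tau:H_*(\Gamma)\to H_{*-k}(\Lambda)$ such that
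\[
\tau\bigl(u_*(c\smallfrown[Y])\bigr)=v_*(\rho^*c\smallfrown z)
\]
for every $c\in H^*(Y)$ of even degree.
\end{lemma}

\begin{proof}
Cap product with $a$ takes values in $H_{*-k}(\Gamma;\Ind\Q)=H_{*-k}(\Lambda)$. Since $c$ has even degree, naturality gives
\[
a\smallfrown u_*(c\smallfrown[Y])=u_*\bigl(\alpha_z\smallfrown(c\smallfrown[Y])\bigr)=u_*\bigl(c\smallfrown(\alpha_z\smallfrown[Y])\bigr).
\]
Under \eqref{eq:shapiro}, cap product with $c$ on $H_*(Y;\Ind\Q)$ corresponds to cap product with $\rho^*c$ on $H_*(Y_\Lambda)$, and $u_*$ corresponds to $v_*$.
\end{proof}

\section{Topological setting for coverings of finite type}

We keep the notation of Section 2. Let $d\ge0$ and $\Lambda_0\subset\Lambda$. We say that $\Lambda_0$ is \emph{of finite type up to degree $d$} in either of the following cases.

(a) $\Lambda_0=\Lambda$ is commensurated in $\Gamma$, and $Y_\Lambda$ is homotopy equivalent to a finite complex.

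(b) $\Lambda_0$ is normal in $\Gamma$, and $\dim H_q(Y_{\Lambda_0})<\infty$ for $q\le d$.

In case (a), let $\mathcal C$ be the set of subgroups of $\Gamma$ commensurable with $\Lambda$. In case (b), let $\mathcal C=\{\Lambda_0\}$. In both cases $\mathcal C$ is closed under conjugation and finite intersections.

A module over $\Gamma$ or over $\Lambda$ is \emph{smooth} if each of its vectors is fixed by a subgroup belonging to $\mathcal C$. Trivial modules are smooth, and smoothness is preserved by tensor products, by restriction from $\Gamma$ to $\Lambda$, and by $\Ind$.

For a smooth $\Gamma$-module $L$, set
\[
W^q(L)=\varinjlim_{H\in\mathcal C}H^q(Y_H;L),\qquad V^q=W^q(\Q),
\]
where the limit is taken along the restriction maps. An element $\gamma\in\Gamma$ acts on cochains by $(\gamma\varphi)(c)=\gamma\varphi(\gamma^{-1}c)$, and maps $H^q(Y_H;L)$ to $H^q(Y_{\gamma H\gamma^{-1}};L)$. This makes $W^q(L)$ a smooth $\Gamma$-module, with $W^0(L)=L$.

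\begin{lemma}\label{lem:W}
Let $L$ be a smooth $\Gamma$-module.

(1) $H^q(Y_H;L)=W^q(L)^H$ for every $H\in\mathcal C$ and every $q$.

(2) If $\Lambda_0$ is of finite type up to degree $d$, then $W^q(L)\cong V^q\otimes L$ as $\Gamma$-modules for $q\le d$.
\end{lemma}

\begin{proof}
In case (b), part (1) is the definition. The group $\Lambda_0$ acts trivially on $L$, so
\[
W^q(L)=\Hom(H_q(Y_{\Lambda_0}),L).
\]
This equals $V^q\otimes L$ when $H_q(Y_{\Lambda_0})$ is finite-dimensional, which proves (2).

Consider case (a). If $H'$ is a normal subgroup of finite index in $H$, then $H^q(Y_H;L)=H^q(Y_{H'};L)^{H/H'}$, because taking invariants under a finite group is exact over $\Q$. Such subgroups $H'$ are cofinal in $\mathcal C$, and (1) follows.

For (2), the maps $H^q(Y_H)\otimes L^H\to H^q(Y_H;L)$ induce a $\Gamma$-equivariant map $V^q\otimes L\to W^q(L)$. To show that it is bijective, we may restrict to subgroups $H$ of finite index in $\Lambda$. For these, $Y_H$ is homotopy equivalent to a finite complex. Hence $H^q(Y_H;-)$ commutes with filtered colimits, and
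\[
H^q(Y_H)\otimes L^H=H^q(Y_H;L^H).
\]
Moreover, $L$ is the filtered union of the $H$-submodules $L^{H'}$, where $H'$ runs through the normal subgroups of finite index in $H$.

A class in $H^q(Y_H;L)$ therefore comes from some $H^q(Y_H;L^{H'})$, and its restriction to $Y_{H'}$ comes from $H^q(Y_{H'})\otimes L^{H'}$. This proves surjectivity.

If a class in $H^q(Y_H;L^H)$ vanishes in $W^q(L)$, it vanishes in $H^q(Y_H;L)$ by (1). So it vanishes in some $H^q(Y_H;L^{H'})$, and hence in $H^q(Y_{H'})\otimes L^{H'}$. This proves injectivity.
\end{proof}

Let $P_p=\Q[(\Gamma/\Lambda_0)^{p+1}]$, with the usual alternating boundary map. Then $P_*$ is a resolution of $\Q$ by permutation modules whose point stabilizers belong to $\mathcal C$. Define
\[
\mathcal H^p(L)=H^p(\Hom_\Gamma(P_*,L)).
\]
In case (b) this is the cohomology of $\Gamma/\Lambda_0$.

\begin{lemma}\label{lem:ss}
For every smooth $\Gamma$-module $L$ there is a first quadrant spectral sequence
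\[
E_2^{p,q}=\mathcal H^p(W^q(L))\Longrightarrow H^{p+q}(Y;L).
\]
The edge map $H^q(Y;L)\to E_2^{0,q}\subset H^q(Y_{\Lambda_0};L)$ is pullback to $Y_{\Lambda_0}$. The image of the edge map $\mathcal H^p(L)\to H^p(Y;L)$ is contained in $u^*H^p(\Gamma;L)$.
\end{lemma}

\begin{proof}
Consider the double complex $\Hom_\Gamma(P_p\otimes C_q,L)$. The projection $P_*\otimes C_*\to C_*$ is a quasi-isomorphism between nonnegatively graded complexes of free $\Q\Gamma$-modules. It is therefore a chain homotopy equivalence, and the total cohomology is $H^*(Y;L)$.

We have $\Hom_\Gamma(\Q[\Gamma/H]\otimes C_*,L)=\Hom_H(C_*,L)$. Taking cohomology in $q$ first and using Lemma \ref{lem:W}(1), we get
\[
E_1^{p,q}=\prod_\sigma H^q(Y_{\Gamma_\sigma};L)=\Hom_\Gamma(P_p,W^q(L)),
\]
where $\sigma$ runs through representatives of the $\Gamma$-orbits in $(\Gamma/\Lambda_0)^{p+1}$ and $\Gamma_\sigma$ is the stabilizer. The differential $d_1$ is induced by the boundary map of $P_*$. This identifies $E_2$. Since $P_0=\Q[\Gamma/\Lambda_0]$, it also identifies the first edge map.

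The second edge map is induced by the projection $P_*\otimes C_*\to P_*$. Let $F_*$ be a free resolution of $\Q$ over $\Q\Gamma$. Choose augmentation preserving chain maps $C_*\to F_*\to P_*$; the first one induces $u^*$. The projection to $P_*$ is chain homotopic to the composition
\[
P_*\otimes C_*\to C_*\to F_*\to P_*,
\]
because both preserve augmentations, the source is free, and the target is a resolution. Hence this edge map factors through $u^*$.
\end{proof}

We can now prove the extension theorem.

\begin{proposition}\label{prop:extend}
Let $k\ge1$ and let $\Lambda_0\subset\Lambda$ be of finite type up to degree $k-1$. Assume that
\begin{equation}\label{eq:vanish}
H_j(Y_\Lambda;M)=0\quad\text{for all }j>N-k\text{ and all smooth }\Lambda\text{-modules }M .
\end{equation}
Let $\alpha\in H^k(Y;\Ind\Q)$.

(1) If the pullback of $\alpha$ to $Y_{\Lambda_0}$ vanishes, then $\alpha\in u^*H^k(\Gamma;\Ind\Q)$.

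(2) If $\Lambda_0$ is of finite type up to degree $k$, this pullback always vanishes.
\end{proposition}

\begin{proof}
Let $M$ be a smooth $\Lambda$-module, and apply Lemma \ref{lem:ss} to $L=\Ind M$. By Lemma \ref{lem:W}(2) and \eqref{eq:proj},
\begin{equation}\label{eq:E2}
E_2^{p,q}=\mathcal H^p\bigl(\Ind(V^q\otimes M)\bigr)\qquad\text{for }q\le k-1,
\end{equation}
and $V^q\otimes M$ is again a smooth $\Lambda$-module. We claim that
\begin{equation}\label{eq:claim}
\mathcal H^p(\Ind M)=0\quad\text{for all }p<k\text{ and all smooth }M .
\end{equation}

Fix $p<k$, and assume that \eqref{eq:claim} holds in degrees less than $p$ for all smooth modules. For $p=0$ this assumption is empty. The differentials ending at position $(p,0)$ start at the positions $(p-r,r-1)$ with $2\le r\le p$. There $r-1\le k-1$ and $p-r<p$, so the $E_2$-terms vanish by \eqref{eq:E2} and the induction hypothesis. Therefore
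\[
\mathcal H^p(\Ind M)=E_2^{p,0}=E_\infty^{p,0}\subset H^p(Y;\Ind M).
\]
By \eqref{eq:dual}, the last group is $H_{N-p}(Y_\Lambda;M)$, which vanishes by \eqref{eq:vanish}. This proves \eqref{eq:claim}.

Now take $M=\Q$. By \eqref{eq:E2} and \eqref{eq:claim}, we have $E_2^{k-q,q}=0$ for $1\le q\le k-1$. So only the positions $(k,0)$ and $(0,k)$ contribute in total degree $k$, and the edge maps form an exact sequence
\[
\mathcal H^k(\Ind\Q)\longrightarrow H^k(Y;\Ind\Q)\longrightarrow E_2^{0,k}\subset H^k(Y_{\Lambda_0};\Ind\Q).
\]
Part (1) follows from Lemma \ref{lem:ss}.

Under the hypothesis of (2), formula \eqref{eq:E2} also holds for $q=k$. Then $E_2^{0,k}=\mathcal H^0(\Ind V^k)$, which vanishes by \eqref{eq:claim} because $k\ge1$.
\end{proof}

\section{The transfer and proof of Theorem \ref{thm1}}

We first prove the topological statement behind Theorem \ref{thm1}. It involves no curvature assumption.

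\begin{theorem}\label{thm:transfer}
Let $Y^{n+k}$ be oriented and aspherical relative to $i:X^n\hookrightarrow Y$, with $(Y,X)$ of finite type. Orient $X$ by a trivialization of its normal bundle, and let $v$ be its classifying map. Then there is a homomorphism
\[
\tau:H_*(\pi_1(Y);\Q)\longrightarrow H_{*-k}(\pi_1(X);\Q)
\]
such that for every $j\ge0$,
\[
\tau\bigl(u_*(\hat A_j(TY)\smallfrown[Y])\bigr)=v_*\bigl(\hat A_j(TX)\smallfrown[X]\bigr).
\]
In particular, if $X$ is rationally essential, then so is $Y$.
\end{theorem}

\begin{proof}
Put $\Lambda=\pi_1(X)$ and $N=n+k$. The inclusion $i$ lifts to a map $\bar\imath:X\to Y_\Lambda$ which is an isomorphism on all homotopy groups. By Whitehead's theorem, $\bar\imath$ is a homotopy equivalence. Since $\dim X=N-k$, condition \eqref{eq:vanish} holds.

Take $\Lambda_0=\Lambda$ in case (a) of Definition \ref{def:finite}, and the given subgroup in case (b). Let $X_0$ be the corresponding covering of $X$. The map $\bar\imath$ lifts to a homotopy equivalence $X_0\to Y_{\Lambda_0}$. Hence $\Lambda_0$ is of finite type up to degree $k-1$.

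Let $z=\bar\imath_*[X]$. We describe its dual class geometrically. Let $U$ be a tubular neighborhood of $X$. Since $\Lambda$ fixes the trivial coset in $\Gamma/\Lambda$, this coset defines a constant section of the local system $\Q[\Gamma/\Lambda]$ over $U$. The product of this section with the Thom class of $U$ is an element of
\[
H^k(U,U\setminus X;\Q[\Gamma/\Lambda])=H^k(Y,Y\setminus X;\Q[\Gamma/\Lambda]).
\]
Its cap product with $[Y]$ is $[X]$ with the trivial coset as coefficient, up to a sign depending on conventions. Under \eqref{eq:shapiro} this is $\pm z$. Thus $\alpha_z$ comes from the relative group above, and it vanishes on $Y\setminus X$.

The normal bundle is trivial, so $i$ is homotopic to a map into $Y\setminus X$. Consequently $i^*\alpha_z=0$, and the pullback of $\alpha_z$ to $X_0$ vanishes. Since $X_0\to Y_{\Lambda_0}$ is a homotopy equivalence, the pullback to $Y_{\Lambda_0}$ vanishes as well. By Proposition \ref{prop:extend}(1), the class $\alpha_z$ comes from $B\Gamma$.

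Now apply Lemma \ref{lem:transfer} with $c=\hat A_j(TY)$. The triviality of the normal bundle gives $i^*\hat A_j(TY)=\hat A_j(TX)$, and the formula follows. The last assertion is the case $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $X$ is orientable and has trivial normal bundle, it lifts to the orientation covering of $Y$. That covering is aspherical relative to $X$, the pair is again of finite type, and the PSC metric lifts. So we may assume that $Y$ is oriented.

(1) This follows from Theorem \ref{thm:OAI} and Theorem \ref{thm:transfer}.

(2) The inclusion of universal coverings $\tilde X\to\tilde Y$ is a homotopy equivalence with trivial normal bundle. Hence $\tilde Y$ is spin whenever $\tilde X$ is. The claim follows from Theorem \ref{thm:MWXYZ} and Theorem \ref{thm:transfer}.

(3) If $X$ is spin, combine (2) with Theorem \ref{thm:exist}(3).

Suppose that $\tilde X$ is not spin. By (1), there is $m>0$ with $m\,v_*[X]=0$ in $H_n(\Lambda;\Z)$. Start from $m$ disjoint copies of $X$, mapped to $B\Lambda$. As $\Lambda$ is finitely presented, finitely many oriented surgeries of dimensions $0$ and $1$ over $B\Lambda$ produce a connected manifold $X'$ whose reference map is an isomorphism on $\pi_1$.

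There is a $2$-sphere in $X$ on which $w_2$ is nonzero. Since $n\ge5$, the surgeries can be chosen to miss it. So the universal covering of $X'$ is not spin. The class of $X'$ in $H_n(\Lambda;\Z)$ is zero, and Theorem \ref{thm:exist}(2) gives a PSC metric on $X'$.
\end{proof}

\section{Regular coverings}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $k=N-n$. If $k=0$, then $\hat Y$ is a closed PSC manifold, and Theorems \ref{thm:OAI} and \ref{thm:MWXYZ} apply to it directly.

Assume $k\ge1$, and put $\Lambda=\Lambda_0=\pi_1(\hat Y)$. This subgroup is normal and of finite type up to degree $k$, as in case (b) of Section 3. The smooth $\Lambda$-modules are exactly the trivial ones. For such a module $M$,
\[
H_j(\hat Y;M)=H_j(\hat Y;\Q)\otimes M=0\qquad\text{for }j>n,
\]
so \eqref{eq:vanish} holds.

Let $z\in H_n(\hat Y;\Q)$. By both parts of Proposition \ref{prop:extend}, its dual class $\alpha_z$ comes from $B\Gamma$. Lemma \ref{lem:transfer} gives
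\[
v_*\bigl(\hat A_j(T\hat Y)\smallfrown z\bigr)=\tau\bigl(u_*(\hat A_j(TY)\smallfrown[Y])\bigr).
\]
The right side vanishes for $j=0$ by Theorem \ref{thm:OAI}. If $\tilde Y$ is spin, it vanishes for every $j$ by Theorem \ref{thm:MWXYZ}.
\end{proof}

\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1}(1), it suffices to show in each case that $X$ is rationally essential if it admits no PSC metric.

(1) Enlargeable manifolds are rationally essential, with no spin assumption, by \cite{BH10}.

(2) For $n\le2$, a closed oriented manifold without a PSC metric is aspherical. For $n=3$, the surgery theorem \cite{GL80} and geometrization show that $X$ has an aspherical prime summand. Thus $X$ has a map of degree one to a closed aspherical manifold.

(3) By Theorem \ref{thm:exist}(2), the class of $X$ in $H_n(\pi_1(X);\Z)$ is nonzero. This group is torsion-free, so the class is nonzero rationally.
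\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Since $\pi_1(X)$ is trivial, every relatively aspherical pair $(Y,X)$ is of finite type. So (ii) implies (i) by Theorem \ref{thm1}(2).

Suppose that (ii) fails. If $X$ admits a PSC metric, then $Y=X\times S^1$ violates (i). Otherwise, Theorem \ref{thm:exist}(1) shows that $X$ is spin, that $n\equiv1,2\pmod8$, and that $\alpha(X)$ is the nonzero element of $\Z/2$.

In these dimensions there is a homotopy sphere $\Sigma^n$ with $\alpha(\Sigma)\ne0$; see \cite{Hit74}. The manifold $X_1=X\#\Sigma$ has $\alpha(X_1)=0$, so it admits a PSC metric. The collapsing map $X_1\to X$ is a homotopy equivalence. It preserves the stable tangent bundle, because $\Sigma$ is stably parallelizable \cite{KM63}. Let $h:X\to X_1$ be a smooth homotopy inverse.

For $k\ge2n+1$, choose an embedding $e$ of $X$ in a ball of the torus $T^k$. Then
\[
(h,e):X\longrightarrow Y=X_1\times T^k
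\]
is an embedding, and it is an isomorphism on $\pi_i$ for $i\ge2$. Its normal bundle is stably trivial and has rank $k>n$, so it is trivial. Thus $Y$ is aspherical relative to $X$. The product metric on $Y$ has positive scalar curvature, which violates (i).

For the last assertion, first let $n\not\equiv1,2\pmod8$. By Theorem \ref{thm:exist}(1), every simply connected $X^n$ without a PSC metric satisfies (ii), so the conjecture holds. If $n\equiv1,2\pmod8$, the construction above applied to $X=\Sigma$ is a counterexample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $B$ be the base. The fiber $X$ has trivial normal bundle, and $\pi_i(Y,X)=\pi_i(B)=0$ for $i\ge2$. The subgroup $\pi_1(X)$ is the kernel of $\pi_1(Y)\to\pi_1(B)$, so it is normal. Hence $(Y,X)$ is of finite type, and Theorem \ref{thm1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
As before, we may assume that $Y$ is oriented. By Theorem \ref{thm:transfer}, $Y$ is rationally essential, so it admits no PSC metric. A metric of nonnegative scalar curvature on $Y$ is therefore Ricci-flat, by the argument of Bourguignon; see \cite{KW75}.

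By Cheeger--Gromoll \cite{CG71}, the universal covering is a Riemannian product $\mathbb R^d\times K$ with $K$ compact and simply connected, and $\pi_1(Y)$ contains $\Z^d$ with finite index. Then $H_j(\pi_1(Y);\Q)=0$ for $j>d$. Since $Y$ is rationally essential, we get $d=n+k$, and the metric is flat. In that case $\pi_i(X)=\pi_i(Y)=0$ for all $i\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH10} M. Brunnbauer and B. Hanke, \emph{Large and small group homology}, J. Topol. 3 (2010), 463--486.

\bibitem{CRZ23} S. Cecchini, D. R\"ade and R. Zeidler, \emph{Nonnegative scalar curvature on manifolds with at least two ends}, J. Topol. 16 (2023), 855--876.

\bibitem{CG71} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{CL24} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

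\bibitem{Eng18} A. Engel, \emph{Wrong way maps in uniformly finite homology and homology of groups}, J. Homotopy Relat. Struct. 13 (2018), 423--441.

\bibitem{Fuh13} S. F\"uhring, \emph{A smooth variant of Baas--Sullivan theory and positive scalar curvature}, Math. Z. 274 (2013), 1029--1046.

\bibitem{Got79} D. H. Gottlieb, \emph{Poincar\'e duality and fibrations}, Proc. Amer. Math. Soc. 76 (1979), 148--150.

\bibitem{Gro20} M. Gromov, \emph{No metrics with positive scalar curvatures on aspherical 5-manifolds}, arXiv:2009.05332.

\bibitem{GL80} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

\bibitem{HPS15} B. Hanke, D. Pape and T. Schick, \emph{Codimension two index obstructions to positive scalar curvature}, Ann. Inst. Fourier 65 (2015), 2681--2710.

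\bibitem{He24} S. He, \emph{Relative aspherical conjecture and higher codimensional obstruction to positive scalar curvature}, arXiv preprint, March 2024.

\bibitem{Hit74} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{KW75} J. Kazdan and F. Warner, \emph{Prescribing curvatures}, Proc. Sympos. Pure Math. 27, Part 2 (1975), 309--319.

\bibitem{KM63} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{MWXYZ26} Q. Ma, J. Wang, Z. Xie, G. Yu and B. Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.

\bibitem{Mil68} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{NSZ21} M. Nitsche, T. Schick and R. Zeidler, \emph{Transfer maps in generalized group homology via submanifolds}, Doc. Math. 26 (2021), 947--979.

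\bibitem{OAI26} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, September 23, 2026, github.com/openai/math.

\bibitem{RS01} J. Rosenberg and S. Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, Surveys on Surgery Theory, Vol. 2, Ann. of Math. Stud. 149 (2001), 353--386.

\bibitem{SY79} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{Sto92} S. Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. 136 (1992), 511--540.

\bibitem{Zei17} R. Zeidler, \emph{An index obstruction to positive scalar curvature on fiber bundles over aspherical manifolds}, Algebr. Geom. Topol. 17 (2017), 3081--3094.

\end{thebibliography}

\end{document}
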